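\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\UU}{\mathbb U}
\newcommand{\LL}{\mathrm L}
\newcommand{\RR}{\mathrm R}

\title{Explicit Chebyshev Inequalities for Products of Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rujeerapaiboon, Kuhn and Wiesemann expressed the sharp tail bounds for a product of $T$ non-negative random variables with permutation-symmetric first and second moments as semidefinite programs whose size grows with $T$. We solve both moment problems for all values of the parameters. Above the $T$-th power of the mean, the right-sided bound is the smallest of three elementary expressions. In all other cases, each bound is either elementary or an explicit function of the root of one monotone scalar equation. A formula in radicals does not exist in general. We also identify the unique extremal distribution for the left tail, the exact horizon at which all left-sided bounds become trivial, and the exact range in which an upper bound on the covariance matrix is as informative as the matrix itself. Finally, we show that the symmetry assumption cannot be removed. For general covariance matrices both bounds are NP-hard to compute, and the left-sided bound remains so if the covariance matrix is only bounded above.
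\end{abstract}

\section{Introduction}

A non-negative random variable $\tilde x$ with mean $\mu>0$ and variance at most $v$ obeys both Markov's inequality and the one-sided Chebyshev inequality, that is,
\begin{equation}\label{eq:classical}
\PP(\tilde x\ge g)\le\min\left\{\frac{\mu}{g},\ \frac{v}{v+(g-\mu)^2}\right\}\qquad\forall g\ge\mu .
\end{equation}
Two-point distributions show that this bound cannot be improved. The aim of this paper is to find its counterpart for products.

Consider $T\ge2$ non-negative random variables $\tilde\xi_1,\ldots,\tilde\xi_T$ with common mean $\mu>0$, common variance $\sigma^2>0$ and common pairwise correlation $\rho\in(-\frac1{T-1},1)$. Let $\mathcal P$ be the set of all distributions on $\mathbb R^T_+$ with these moments. For $\gamma>0$, the sharp left- and right-sided Chebyshev bounds are
\[
\LL(\gamma)=\sup_{\PP\in\mathcal P}\PP\Big(\prod_{t=1}^T\tilde\xi_t\le\gamma\Big)
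\quad\text{and}\quad
\RR(\gamma)=\sup_{\PP\in\mathcal P}\PP\Big(\prod_{t=1}^T\tilde\xi_t\ge\gamma\Big).
\]
Throughout the paper we abbreviate
\begin{equation}\label{eq:parameters}
n=T-1,\quad g=\gamma^{1/T},\quad v=\frac{(1+n\rho)\sigma^2}{T},\quad w=\frac{(1-\rho)\sigma^2}{T},\quad \kappa=\mu^2+\rho\sigma^2 .
\end{equation}
Note that $v,w>0$ and $w+\kappa=\mu^2+v$. We assume that $\kappa\ge0$, which is equivalent to $\mathcal P\ne\emptyset$ \cite[Proposition~2.1]{RKW}.

These bounds were introduced by Rujeerapaiboon, Kuhn and Wiesemann \cite{RKW}. For $\kappa>0$, their main results \cite[Theorems~3.1 and~4.1]{RKW} represent $\LL(\gamma)$ and $\RR(\gamma)$ as the optimal values of semidefinite programs with matrix variables of orders $T$ and $T+1$, which are then solved numerically. They also give sufficient conditions for either bound to equal $1$. In addition, they evaluate the right-sided bound analytically when the covariance matrix is only bounded above, and they show that this relaxation is exact if $\mu^2>w$ and $\gamma$ is large. We are not aware of any later improvement of these results.

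In the absence of support constraints, sharp bounds are known for convex events \cite{MOmulti}, for the maximum of equicorrelated variables \cite{MOone}, and for events described by quadratic inequalities \cite{VBC}. On the non-negative orthant, sharp bounds for polyhedral events are NP-hard to compute \cite{BP}. Our proofs draw on three earlier ideas. The description of symmetric distributions through the arithmetic and quadratic means of their scenarios, as well as the role of vectors with $T-1$ equal components, is taken from \cite{RKW}. The range of a product of numbers with given mean and variance was found by Rodin \cite{Rodin}. Certifying a discrete distribution through a function that touches at its atoms is the classical method for moment problems \cite{KS}; see \cite{GHJW} for a recent treatment. What is new is that both tails reduce to the same univariate problem, in which a cost function with a \emph{convex derivative} is charged on the target event, and that this problem can be solved completely.

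Our contributions are the following.
\begin{itemize}
\item[(i)] We determine $\LL(\gamma)$ for all parameters. Whenever $\LL(\gamma)<1$, it is obtained from one monotone scalar equation, and there is a unique extremal distribution, which has $T+1$ or $T+2$ atoms. Already for $T=4$, the value $\LL(\gamma)$ need not be expressible by radicals.
\item[(ii)] We determine $\RR(\gamma)$ for all parameters. In particular,
\[
\RR(\gamma)=\min\left\{\frac{\mu}{\gamma^{1/T}},\ \frac{\mu^2+\rho\sigma^2}{\gamma^{2/T}},\ \frac{v}{v+(\gamma^{1/T}-\mu)^2}\right\}\qquad\forall\gamma\ge\mu^T .
\]
\item[(iii)] We replace the sufficient conditions of \cite{RKW} with necessary and sufficient ones. For instance, $\LL(\gamma)=1$ for all $\gamma>0$ iff $(T-1)^2(1-\rho)\sigma^2\ge T\mu^2$.
\item[(iv)] For general covariance matrices, it is NP-hard to compute either bound to inverse polynomial accuracy. Unless $\mathrm P=\mathrm{NP}$, neither our formulas nor the programs of \cite{RKW} have an efficiently computable extension to arbitrary moments.
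\end{itemize}

Section~\ref{sec:reduction} derives and solves the univariate problem. Sections~\ref{sec:left} and~\ref{sec:right} apply it to the two tails, and Section~\ref{sec:cov} treats covariance bounds. The hardness result is proved in Section~\ref{sec:hard}, and Section~\ref{sec:examples} contains examples.

\paragraph{Notation} We write $\bm1$ for the all-ones vector, $\mathbf e_i$ for the $i$-th unit vector, $\mathbb I$ for the identity matrix and $\|\cdot\|$ for the Euclidean norm. The point mass at $\bm\xi$ is $\delta_{\bm\xi}$, and $\UU[\bm\xi]$ is the distribution of a uniformly random permutation of $\bm\xi$. We set $a_+=\max\{a,0\}$, $\inf\emptyset=\infty$ and $a/0=\infty$ for $a>0$. Results of \cite{RKW} are numbered as in its arXiv version.

\section{Reduction to a Univariate Moment Problem}\label{sec:reduction}

We use the following functions of $\bm\xi\in\mathbb R^T_+$, where $d\ge0$, and we usually suppress their argument:
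\[
\pi=\prod_{t}\xi_t,\qquad m=\frac1T\sum_t\xi_t,\qquad d^2=\frac1{nT}\sum_t(\xi_t-m)^2,\qquad c=\frac1{nT}\sum_{t\ne t'}\xi_t\xi_{t'}=m^2-d^2 .
\]
Thus $0\le d\le m$, with $d=0$ at multiples of $\bm1$ and $c=0$ at multiples of $\mathbf e_i$. Every $\PP\in\mathcal P$ satisfies
\begin{equation}\label{eq:three}
\E\, m=\mu,\qquad \E\, d^2=w,\qquad \E\, c=\kappa ,
\end{equation}
and hence $\operatorname{Var}m=v$. Conversely, every permutation-invariant distribution on $\mathbb R^T_+$ that satisfies \eqref{eq:three} belongs to $\mathcal P$. We first show that these equations can be relaxed.

\begin{prop}[Relaxed Moment Conditions]\label{prop:relax}
Let $\mathcal Q$ be the set of all distributions on $\mathbb R_+^T$ with $\E\,m=\mu$ and $\operatorname{Var}m\le v$. Then
\[
\LL(\gamma)=\sup_{\QQ\in\mathcal Q}\{\QQ(\pi\le\gamma):\E_\QQ\, d^2\le w\}
\quad\text{and}\quad
\RR(\gamma)=\sup_{\QQ\in\mathcal Q}\{\QQ(\pi\ge\gamma):\E_\QQ\, c\le\kappa\}.
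\]
\end{prop}

\begin{proof}
Both feasible sets contain $\mathcal P$. Conversely, let $\QQ$ be feasible in one of the two problems, and note that $\E\,d^2+\E\,c=\E\,m^2\le w+\kappa$.

\smallskip\noindent\textbf{Step 1:} We enforce both $\E\,d^2\le w$ and $\E\,c\le\kappa$ without changing $m$ or lowering the objective. Suppose that $\E\,c>\kappa$ in the first problem. Replace $\bm\xi$ with $\bm\xi^\theta=(1-\theta)\bm\xi+\theta Tm\,\mathbf e_i$, where $\theta\in[0,1]$ and $i$ is the first index of a largest component. If $\pi(\bm\xi)=0$, then $\pi(\bm\xi^\theta)=0$. Otherwise,
\[
\frac{\mathrm d}{\mathrm d\theta}\log\pi(\bm\xi^\theta)=\frac{T}{1-\theta}\Big(\frac{m}{\xi^\theta_i}-1\Big)\le0\qquad\forall\theta\in[0,1).
\]
So the product does not increase. As $\E\,c$ is continuous in $\theta$ and vanishes at $\theta=1$, some $\theta$ yields $\E\,c=\kappa$, and then $\E\,d^2\le w$.

Suppose next that $\E\,d^2>w$ in the second problem. Replace $\bm\xi$ with $(1-\theta)\bm\xi+\theta m\bm1$. The product does not decrease because the geometric mean is concave and at most $m$. Some $\theta$ yields $\E\,d^2=w$, and then $\E\,c\le\kappa$. In either problem, we finally permute the components at random to make $\QQ$ permutation-invariant.

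\smallskip\noindent\textbf{Step 2:} Fix $\eta\in(0,1)$ and set
\[
w'=w-(1-\eta)\E_\QQ\,d^2\ge\eta w,\qquad \kappa'=\kappa-(1-\eta)\E_\QQ\,c\ge\eta\kappa,\qquad y=\frac{w'+\kappa'}{\eta\mu}>\mu .
\]
The segment from $y\bm1$ to $Ty\,\mathbf e_1$ contains a point $\bm\xi'$ with $m=y$ and $d^2=y^2w'/(w'+\kappa')$. The distribution
\[
(1-\eta)\QQ+\frac{\eta\mu}{y}\,\UU[\bm\xi']+\eta\Big(1-\frac\mu y\Big)\delta_{\bm0}
\]
satisfies \eqref{eq:three} and therefore lies in $\mathcal P$. Letting $\eta\downarrow0$ completes the proof.
\end{proof}

\begin{rem}
By Proposition~\ref{prop:relax}, $\LL(\gamma)$ and $\RR(\gamma)$ remain valid, though not necessarily sharp, for asymmetric moments. It suffices that $\mu$, $\mu^2+\sigma^2$ and $\kappa$ are the averages of $\E\,\tilde\xi_t$, $\E\,\tilde\xi_t^2$ and $\E\,\tilde\xi_t\tilde\xi_{t'}$ ($t\ne t'$), respectively.
\end{rem}

We may view $w$ and $\kappa$ as budgets and ask for the least cost of entering the target event at a given value of $m$. The answer involves the curve
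\[
\bm\xi(\tau)=g\,(\tau^{-n},\tau,\ldots,\tau),\quad\tau>0,\qquad\text{on which}\quad \pi=\gamma\quad\text{and}\quad m=x(\tau):=\frac gT(n\tau+\tau^{-n}).
\]
The function $x(\tau)$ maps each of the intervals $[1,\infty)$ and $(0,1]$ bijectively onto $[g,\infty)$. We define
\begin{equation}\label{eq:costs}
\begin{aligned}
f_\LL(x(\tau))&=d(\bm\xi(\tau))^2=\frac{g^2}{T^2}(\tau-\tau^{-n})^2&&\text{for }\tau\ge1,\\
f_\RR(x(\tau))&=c(\bm\xi(\tau))=\frac{g^2}{T}\big((n-1)\tau^2+2\tau^{1-n}\big)&&\text{for }\tau\le1,
\end{aligned}
\end{equation}
and we set $f_\LL=0$ and $f_\RR=g^2$ on $[0,g]$. We call a function $f:\mathbb R_+\to\mathbb R_+$ \emph{admissible} if it is constant on $[0,g]$, if its restriction to $[g,\infty)$ has a continuous, positive and convex derivative, and if it is twice continuously differentiable on $(g,\infty)$.

\begin{lemma}\label{lem:cost}
The following statements hold for $\bm\xi\in\mathbb R^T_+$.
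\begin{itemize}
\item[(i)] If $\pi\le\gamma$, then $d^2\ge f_\LL(m)$. If in addition $m>g$ and $d^2=f_\LL(m)$, then $\bm\xi$ is a permutation of $\bm\xi(\tau)$ for some $\tau>1$.
\item[(ii)] If $\pi\ge\gamma$, then $m\ge g$ and $c\ge f_\RR(m)$.
\item[(iii)] The function $f_\LL$ is admissible. For $T=2$ we have $f_\LL''=2$ and $f_\RR=g^2$ on $(g,\infty)$. For $T\ge3$, the function $f_\RR$ is also admissible, and on $(g,\infty)$ we have that $f_\RR''<0$ and that $f_\LL''$ is strictly increasing.
\end{itemize}
\end{lemma}

\begin{proof}
We use Rodin's inequalities \cite[Theorem~1]{Rodin},
\begin{equation}\label{eq:rodin}
(m-nd)(m+d)^n\le\pi\le(m+nd)(m-d)^n,
\end{equation}
and include a short proof that exhibits the equality case. Let $(a,b)=(m+d,m-nd)$ for the lower bound and $(a,b)=(m-d,m+nd)$ for the upper bound. Then $(b,a,\ldots,a)$ has the same sum and sum of squares as $\bm\xi$. The Cauchy--Schwarz inequality gives $|\xi_t-m|\le nd$, so all $\xi_t\ge b$ in the first case and all $\xi_t\le b$ in the second. We may assume that $d$, $a$, $b$ and all $\xi_t$ are positive, for otherwise the bound in question is trivial. Let $\ell$ be the quadratic polynomial that matches the logarithm at $b$, and to first order at $a$. Hermite's remainder formula gives
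\[
\log y-\ell(y)=\frac{(y-a)^2(y-b)}{3\theta_y^3}\quad\text{for some }\theta_y>0 .
\]
Since $\sum_t\ell(\xi_t)=\ell(b)+n\ell(a)=\log(ba^n)$, summing over $y=\xi_1,\ldots,\xi_T$ proves \eqref{eq:rodin}. Equality forces all $\xi_t\in\{a,b\}$, and the value of $m$ then forces exactly one component to equal $b$.

For fixed $m>0$, the two bounds in \eqref{eq:rodin} have derivatives $-nTd(m\pm d)^{n-1}$ in $d$, so they are strictly decreasing on $[0,m]$. At the values of $m$ and $d$ that belong to $\bm\xi(\tau)$, the lower bound equals $\gamma$ if $\tau\ge1$, and the upper bound equals $\gamma$ if $\tau\le1$. Together with $\pi\le m^T$, this proves (i) and (ii).

Finally, $x'(\tau)=gn(1-\tau^{-T})/T$, and the chain rule yields
\begin{equation}\label{eq:derivatives}
\begin{aligned}
f_\LL'&=\frac{2g(\tau+n\tau^{-n})}{nT},&\qquad f_\LL''&=\frac2{n^2}\Big(1-\frac{n^2-1}{\tau^T-1}\Big)&&\text{for }\tau>1,\\
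f_\RR'&=\frac{2g(n-1)\tau}{n},& f_\RR''&=-\frac2{n^2}\cdot\frac{n^2-1}{\tau^{-T}-1}&&\text{for }\tau<1 .
\end{aligned}
\end{equation}
The first derivatives extend continuously to $\tau=1$. As $x$ grows, $\tau$ increases in the first line and decreases in the second. Assertion (iii) follows.
\end{proof}

For the rest of this section, let $0<g<\mu$ and let $f$ be admissible. We study the problem
\begin{equation}\label{eq:V}
V(b)=\sup\big\{\PP(A):\ \tilde x\ge0,\ \ \E\,\tilde x=\mu,\ \ \operatorname{Var}\tilde x\le v,\ \ \E[f(\tilde x)1_A]\le b\big\},
\end{equation}
where the supremum ranges over all random variables $\tilde x$ and events $A$ on a common probability space. Its solution is built from the constants
\[
\bar x=\mu+\frac v{\mu-g}\qquad\text{and}\qquad p_0=\frac{v}{v+(\mu-g)^2}=1-\frac{\mu-g}{\bar x-g}
\]
and from the following functions of $x>g$:
\begin{equation}\label{eq:z}
\begin{gathered}
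\Delta(x)=f(x)-f(g)-(x-g)f'(x),\qquad \zeta(x)=x+\frac{(x-g)^2f'(x)}{2\Delta(x)_+},\\
z(x)=\min\Big\{\zeta(x),\ \mu+\frac v{(\mu-x)_+}\Big\}.
\end{gathered}
\end{equation}
We further set
\begin{equation}\label{eq:I}
\begin{gathered}
x^\circ=\inf\{x>g:\Delta(x)\le0\},\qquad x_1=\min\{\bar x,\max\{\mu,x^\circ\}\},\\
I=\{x\in(g,x_1):z(x)>\bar x\},\qquad b_1=f(g)+\frac{\mu-g}{x_1-g}\big(f(x_1)-f(g)\big).
\end{gathered}
\end{equation}
For $x\in I$ and $z=z(x)$, the unique weights on the points $g<x<z$ with total mass $1$, mean $\mu$ and variance $v$ are, in this order,
\begin{equation}\label{eq:weights}
s(x)=\frac{v-(\mu-x)(z-\mu)}{(x-g)(z-g)},\qquad r(x)=\frac{(\mu-g)(z-\bar x)}{(x-g)(z-x)},\qquad q(x)=\frac{(\mu-g)(\bar x-x)}{(z-g)(z-x)} .
\end{equation}

\begin{thm}[Univariate Problem]\label{thm:uni}
The set $I$ is a non-empty open interval, and $B(x)=s(x)f(g)+r(x)f(x)$ is an increasing bijection from $I$ onto $(p_0f(g),b_1)$. If $b\ge0$ and $b+f(g)>0$, then
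\[
V(b)=\begin{cases}
b/f(g)&\text{if }b\le p_0f(g),\\
1-q(B^{-1}(b))&\text{if }p_0f(g)<b<b_1,\\
1&\text{if }b\ge b_1 .
\end{cases}
\]
In each case the supremum is attained by some $\tilde x\ge g$.
\end{thm}

\begin{proof}
\textbf{Step 1:} We describe $I$. The function
\[
h(x)=\frac{f(x)-f(g)}{x-g}=\int_0^1f'(g+\theta(x-g))\,\mathrm d\theta
\]
is positive and convex, and $\Delta(x)=-(x-g)^2h'(x)$. Hence $\Delta(x)>0$ iff $x<x^\circ$. For such $x$,
\[
\zeta(x)=\frac{x+g}2-\frac{h(x)}{2h'(x)}\qquad\text{and}\qquad\zeta'(x)=\frac{h(x)h''(x)}{2h'(x)^2}\ge0 .
\]
Thus $z$ is a continuous non-decreasing map into $(g,\infty]$. It satisfies $z(x)>x$, and it is finite iff $x<\max\{\mu,x^\circ\}$. Either $z(x_1)=\infty$ or $x_1=\bar x$, and in both cases $z(x_1)>\bar x$. Therefore $I=(x_0,x_1)$ for some $x_0\in[g,x_1)$. On $I$ we have $r,q>0$ and $s\ge0$, and $s(x)=0$ unless $z(x)=\zeta(x)$.

\smallskip\noindent\textbf{Step 2:} We show that $V(B(x))=1-q(x)$ for every $x\in I$. Put $z=z(x)$ and
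\[
\lambda=\frac{2(z-x)}{f'(x)}>0,\qquad F(y)=(y-z)^2+\lambda f(y).
\]
Then $F'(x)=0$ and $F(g)-F(x)=(x-g)^2-\lambda\Delta(x)$. This difference is non-negative because $z\le\zeta(x)$, and it vanishes if $z=\zeta(x)$. For $y\ge g$ with $y\ne x$ we have
\begin{equation}\label{eq:divided}
\frac{F(y)-F(x)}{(y-x)^2}=\int_0^1\frac{F'(x+\theta(y-x))-F'(x)}{y-x}\,\mathrm d\theta .
\end{equation}
As $F'$ is convex on $[g,\infty)$, this expression is non-decreasing in $y$. It is non-negative at $y=g$, so $F\ge F(x)$ on $[g,\infty)$. On $[0,g)$ we have $F>F(g)$. Consequently, every pair $(\tilde x,A)$ that is feasible in \eqref{eq:V} for $b=B(x)$ satisfies
\begin{equation}\label{eq:chain}
F(x)\,\PP(A)\le\E[F(\tilde x)1_A]\le\E(\tilde x-z)^2+\lambda\,\E[f(\tilde x)1_A]\le v+(z-\mu)^2+\lambda B(x).
\end{equation}
Now let $\tilde x$ take the values $g,x,z$ with the probabilities \eqref{eq:weights}, and let $A=\{\tilde x\ne z\}$. This pair is feasible. It turns all inequalities in \eqref{eq:chain} into equalities because $s(x)(F(g)-F(x))=0$. As $F(x)>0$, it is optimal.

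\smallskip\noindent\textbf{Step 3:} We determine the range of $B$. For $x<\bar x<z$, the expression for $q$ in \eqref{eq:weights} is strictly decreasing in both $x$ and $z$. By Steps~1 and~2, $V(B(x))$ is therefore strictly increasing on $I$. Since $V$ is non-decreasing, the continuous function
\[
B(x)=(1-q(x))f(g)+r(x)\big(f(x)-f(g)\big)
\]
is strictly increasing.

As $x\downarrow x_0$ we have $z(x)\to\bar x$. This follows from continuity if $x_0>g$, and from $\bar x<z(x)\le\mu+v/(\mu-x)$ if $x_0=g$. Hence $q(x)\to1-p_0$. Moreover, $r(x)\to0$ in the first case and $f(x)\to f(g)$ in the second. So $B(x)\to p_0f(g)$.

As $x\uparrow x_1$, either $z(x)\to\infty$, or $x\to\bar x$ and $z(x)\to z(\bar x)>\bar x$. In both cases $q(x)\to0$ and $r(x)\to(\mu-g)/(x_1-g)$. So $B(x)\to b_1$.

\smallskip\noindent\textbf{Step 4:} If $b\le p_0f(g)$, then $V(b)\le p:=b/f(g)$ because $f\ge f(g)$. To attain this value, let $\PP(A)=p$, with $\tilde x=g$ on $A$ and $\tilde x=(\mu-pg)/(1-p)$ elsewhere. The variance $p(\mu-g)^2/(1-p)$ is at most $v$ since $p\le p_0$. If $b\ge b_1$, let $A$ be the sure event, and let $\tilde x\in\{g,x_1\}$ have mean $\mu$. Its variance is $(\mu-g)(x_1-\mu)\le v$, and $\E f(\tilde x)=b_1$.
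\end{proof}

\section{Left-Sided Chebyshev Bounds}\label{sec:left}

In this section the quantities \eqref{eq:z}--\eqref{eq:weights} are formed with $f=f_\LL$. By \eqref{eq:costs} and \eqref{eq:derivatives}, $z$ and the three weights become piecewise rational functions of $\tau$ under the substitution $x=x(\tau)$.

\begin{thm}[Left-Sided Chebyshev Bound]\label{thm:left}
We have $\LL(\gamma)=1$ iff $\gamma\ge\mu^T$, or $\gamma<\mu^T$ and
\begin{equation}\label{eq:trivial}
w\ge\frac{\mu-g}{x_1-g}\,f_\LL(x_1).
\end{equation}
In all other cases
\[
\LL(\gamma)=1-q(x^\star),\qquad\text{where $x^\star\in I$ is the unique solution of}\quad r(x)f_\LL(x)=w .
\]
The bound is then attained by exactly one distribution in $\mathcal P$, namely
\begin{equation}\label{eq:extremal}
\PP^\star=s(x^\star)\,\delta_{g\bm1}+r(x^\star)\,\UU[\bm\xi(\tau^\star)]+q(x^\star)\,\delta_{z(x^\star)\bm1},
\end{equation}
where $\tau^\star>1$ satisfies $x(\tau^\star)=x^\star$.
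\end{thm}

\begin{proof}
If $\gamma\ge\mu^T$, apply Proposition~\ref{prop:relax} with $\QQ=\delta_{\mu\bm1}$. Assume now that $\gamma<\mu^T$.

\smallskip\noindent\textbf{Step 1:} We show that $\LL(\gamma)=V(w)$. Under any $\PP\in\mathcal P$, the pair $\tilde x=m$, $A=\{\pi\le\gamma\}$ is feasible in \eqref{eq:V} with $b=w$ by Lemma~\ref{lem:cost}(i). Conversely, take a maximizer of \eqref{eq:V} with $\tilde x\ge g$. On $A$ set $\bm{\tilde\xi}=\bm\xi(\tau)$, where $\tau\ge1$ and $x(\tau)=\tilde x$, and elsewhere set $\bm{\tilde\xi}=\tilde x\bm1$. Then $m=\tilde x$ and $d^2=f_\LL(\tilde x)1_A$, while $\pi=\gamma$ on $A$. Proposition~\ref{prop:relax} gives $\LL(\gamma)\ge V(w)$. The stated values follow from Theorem~\ref{thm:uni} because $f_\LL(g)=0<w$. Moreover, $\PP^\star$ satisfies \eqref{eq:three}, and $\PP^\star(\pi\le\gamma)=1-q(x^\star)$.

\smallskip\noindent\textbf{Step 2:} Let $\PP\in\mathcal P$ attain the bound $\LL(\gamma)<1$. Then \eqref{eq:chain} holds with equality for $x=x^\star$. So, almost surely, $m=z(x^\star)$ outside $A$, $F(m)=F(x^\star)$ on $A$, and $d^2=f_\LL(m)1_A$.

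We claim that $F$ has no minimizer outside $\{g,x^\star\}$. Any other minimizer $y$ would exceed $g$, and the monotonicity of \eqref{eq:divided} would make $F$ constant on $[g,y]$. Then $f_\LL''=-2/\lambda$ on an interval, which contradicts Lemma~\ref{lem:cost}(iii).

By Lemma~\ref{lem:cost}(i), $\PP$ is thus supported on $g\bm1$, $z(x^\star)\bm1$ and the $T$ permutations of $\bm\xi(\tau^\star)$. The mean and variance of $m$ determine the masses of these three groups. The permutations carry equal mass because all components have the same mean. Hence $\PP=\PP^\star$.
\end{proof}

When the atom at $g\bm1$ is absent, the inverse of $\LL$ is elementary. This inverse is the worst-case value-at-risk that is computed in \cite[Section~7.2]{RKW} by bisection over semidefinite programs.

\begin{cor}[Worst-Case Quantiles]\label{cor:quantile}
For $\epsilon\in(0,1)$, let $x_\epsilon=\mu-\sqrt{v(1-\epsilon)/\epsilon}$ and $d_\epsilon=\sqrt{w/\epsilon}$. Assume that $x_\epsilon>nd_\epsilon$, and set
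\[
\gamma=(x_\epsilon-nd_\epsilon)(x_\epsilon+d_\epsilon)^n .
\]
Then $\LL(\gamma)\ge\epsilon$, and equality holds iff
\begin{equation}\label{eq:test}
2\Delta(x_\epsilon)\sqrt{\frac{v}{\epsilon(1-\epsilon)}}\le(x_\epsilon-g)^2f_\LL'(x_\epsilon).
\end{equation}
Here $f_\LL(x_\epsilon)=d_\epsilon^2$ and $f_\LL'(x_\epsilon)=2(x_\epsilon-(n-1)d_\epsilon)/n$. For $T=2$, condition \eqref{eq:test} always holds.
\end{cor}

\begin{proof}
The vector $(x_\epsilon-nd_\epsilon,x_\epsilon+d_\epsilon,\ldots,x_\epsilon+d_\epsilon)$ equals $\bm\xi(\tau)$ for some $\tau>1$. This gives $g<x_\epsilon<\mu$ and the stated values of $f_\LL$ and $f_\LL'$. Put
\[
z_\epsilon=\mu+\frac{v}{\mu-x_\epsilon}=x_\epsilon+\sqrt{\frac{v}{\epsilon(1-\epsilon)}}>\bar x .
\]
The distribution $\epsilon\,\UU[\bm\xi(\tau)]+(1-\epsilon)\delta_{z_\epsilon\bm1}$ satisfies \eqref{eq:three}, so $\LL(\gamma)\ge\epsilon$. Condition \eqref{eq:test} says that $z_\epsilon\le\zeta(x_\epsilon)$, that is, $z(x_\epsilon)=z_\epsilon$. If it holds, then $x_\epsilon\in I$, $s(x_\epsilon)=0$ and $r(x_\epsilon)=\epsilon$, whence $x^\star=x_\epsilon$ and $\LL(\gamma)=\epsilon$. Conversely, if $\LL(\gamma)=\epsilon$, then the above distribution must equal \eqref{eq:extremal}, so $z(x_\epsilon)=z_\epsilon$. For $T=2$ we have $\Delta(x)=-(x-g)^2$.
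\end{proof}

By \cite[Theorem~3.2]{RKW}, all left-sided bounds equal $1$ if $T>\frac{\mu^2+\sigma^2}{(1-\rho)\sigma^2}+1$, which in our notation reads $n^2w>\mu^2+v$. The exact threshold is smaller.

\begin{thm}[Absorption Threshold]\label{thm:absorb}
We have $\LL(\gamma)=1$ for every $\gamma>0$ iff $n^2w\ge\mu^2$, that is, iff
\[
\frac{(T-1)^2}{T}\ge\frac{\mu^2}{(1-\rho)\sigma^2}.
\]
\end{thm}

\begin{proof}
The vector $(0,T\mu/n,\ldots,T\mu/n)$ has $\pi=0$, $m=\mu$ and $d=\mu/n$. If $n^2w\ge\mu^2$, then its point mass is feasible in Proposition~\ref{prop:relax}. Conversely, suppose that $\LL(\gamma)=1$ for all $\gamma<\mu^T$. For $x=x(\tau)$ with $\tau\ge1$ we have $n\sqrt{f_\LL(x)}=x-g\tau^{-n}\ge x-g$. As $x_1\ge\mu$, inequality \eqref{eq:trivial} implies $n^2w\ge(\mu-g)^2$. Now let $\gamma\downarrow0$.
\end{proof}

By \eqref{eq:rodin}, $\pi=0$ implies $nd\ge m$. A distribution in $\mathcal P$ with $\pi=0$ almost surely can therefore exist only if $n^2w\ge\mu^2+v$. For $\mu^2\le n^2w<\mu^2+v$, all left-sided bounds are trivial although no single distribution is absorbed with certainty. The related event $\min_t\tilde\xi_t\le0$ is treated without support constraints in \cite{MOone}.

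\section{Right-Sided Chebyshev Bounds}\label{sec:right}

In this section the quantities \eqref{eq:z}--\eqref{eq:weights} are formed with $f=f_\RR$.

\begin{thm}[Right-Sided Chebyshev Bound]\label{thm:right}
If $\gamma\ge\mu^T$, then
\begin{equation}\label{eq:right}
\RR(\gamma)=\min\left\{\frac\mu g,\ \frac\kappa{g^2},\ \frac v{v+(g-\mu)^2}\right\}.
\end{equation}
If $\gamma<\mu^T$ and $T=2$, then $\RR(\gamma)=\min\{1,\kappa/\gamma\}$. If $\gamma<\mu^T$ and $T\ge3$, then
\[
\RR(\gamma)=\begin{cases}
\kappa/g^2&\text{if }\kappa\le p_0g^2,\\
1-q(x^\star)&\text{if }p_0g^2<\kappa<p_0g^2+(1-p_0)f_\RR(\bar x),\\
1&\text{if }\kappa\ge p_0g^2+(1-p_0)f_\RR(\bar x),
\end{cases}
\]
where $x^\star\in I$ is the unique solution of $s(x)g^2+r(x)f_\RR(x)=\kappa$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:cost}, $\pi\ge\gamma$ implies $m\ge g$ and $c\ge f_\RR(m)\ge g^2$. Markov's inequality for $c$ thus gives $\RR(\gamma)\le\kappa/g^2$ for every $\gamma>0$.

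Let $\gamma\ge\mu^T$, and denote the minimum in \eqref{eq:right} by $p$. Applying \eqref{eq:classical} to $m$ shows that $\RR(\gamma)\le p$. If $p=1$, then $g=\mu$ and $g^2\le\kappa$, so $\delta_{g\bm1}$ is feasible in Proposition~\ref{prop:relax}. If $p<1$, put $y=(\mu-pg)/(1-p)\ge0$. Under $p\,\delta_{g\bm1}+(1-p)\delta_{Ty\mathbf e_1}$ we have
\[
\E\,m=\mu,\qquad\operatorname{Var}m=\frac{p(g-\mu)^2}{1-p}\le v,\qquad\E\,c=pg^2\le\kappa .
\]
Proposition~\ref{prop:relax} yields $\RR(\gamma)\ge p$.

Let $\gamma<\mu^T$ and $T=2$. Put $p=\min\{1,\kappa/\gamma\}$ and choose $\tau$ with $x(\tau)=\mu$. Under $p\,\delta_{\bm\xi(\tau)}+(1-p)\delta_{2\mu\mathbf e_1}$ we have $m=\mu$ and $\E\,c=p\gamma\le\kappa$. Hence $\RR(\gamma)=p$.

Finally, let $\gamma<\mu^T$ and $T\ge3$. Lemma~\ref{lem:cost}(ii) gives $\RR(\gamma)\le V(\kappa)$. Conversely, take a maximizer of \eqref{eq:V} with $\tilde x\ge g$. On $A$ set $\bm{\tilde\xi}=\bm\xi(\tau)$, where $\tau\le1$ and $x(\tau)=\tilde x$, and elsewhere set $\bm{\tilde\xi}=T\tilde x\,\mathbf e_1$. Then $m=\tilde x$ and $c=f_\RR(\tilde x)1_A$, so Proposition~\ref{prop:relax} gives $\RR(\gamma)\ge V(\kappa)$. As $f_\RR$ is strictly concave on $[g,\infty)$, we have $x^\circ=\infty$, $x_1=\bar x$ and $b_1=p_0g^2+(1-p_0)f_\RR(\bar x)$. The claim now follows from Theorem~\ref{thm:uni}.
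\end{proof}

The scalar equation is needed only for negative correlations. Indeed, if $\rho\ge0$, then concavity gives $b_1\le f_\RR(\mu)\le\mu^2\le\kappa$, and we recover the identity $\RR(\gamma)=1$ for $\gamma\le\mu^T$ from \cite[Proposition~4.1]{RKW}.

\section{Covariance Bounds}\label{sec:cov}

Let $\bm\Sigma$ be the covariance matrix prescribed in $\mathcal P$. Let $\mathcal P'$ consist of all distributions on $\mathbb R^T_+$ with the same mean vector and with covariance matrix $\preceq\bm\Sigma$, and denote the corresponding bounds by $\LL'(\gamma)$ and $\RR'(\gamma)$. As in \cite{RKW}, we assume in this section that $\kappa>0$. By \cite[Theorems~5.1 and~5.2]{RKW}, we have $\LL'=\LL$, while $\RR'(\gamma)$ equals $1$ for $g\le\mu$ and the right hand side of \eqref{eq:classical} for $g>\mu$.

Thus Theorem~\ref{thm:left} also evaluates $\LL'$. For $\gamma\le\mu^T$, Theorem~\ref{thm:right} shows directly when $\RR(\gamma)=\RR'(\gamma)=1$. The next result settles the remaining range.

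\begin{prop}\label{prop:coincide}
For $\gamma>\mu^T$ we have $\RR(\gamma)=\RR'(\gamma)$ iff
\[
g\le\frac\kappa\mu\qquad\text{or}\qquad\Big(\mu^2>w\quad\text{and}\quad g\ge\frac{\kappa\mu+\sqrt{\kappa vw}}{\mu^2-w}\Big).
\]
\end{prop}

\begin{proof}
By \eqref{eq:right}, the two bounds agree iff $\kappa/g^2\ge\RR'(\gamma)$. Put $g_0=\mu+v/\mu=(\kappa+w)/\mu>\kappa/\mu$. For $g\le g_0$ we have $\RR'(\gamma)=\mu/g$, and the condition reads $g\le\kappa/\mu$. For $g\ge g_0$ we have $\RR'(\gamma)=v/(v+(g-\mu)^2)$, and the condition reads
\[
H(g):=(\mu^2-w)g^2-2\kappa\mu g+\kappa(\mu^2+v)\ge0 .
\]
The condition fails at $g_0$, so $H(g_0)<0$. If $\mu^2\le w$, then $H$ decreases on $\mathbb R_+$ and stays negative beyond $g_0$. Otherwise, $g_0$ lies between the two roots $(\kappa\mu\pm\sqrt{\kappa vw})/(\mu^2-w)$ of the convex function $H$.
\end{proof}

In particular, the hypothesis $\mu^2>w$ of \cite[Proposition~5.1]{RKW} is necessary. Without it, $\RR(\gamma)<\RR'(\gamma)$ for all large $\gamma$.

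\section{Asymmetric Moments}\label{sec:hard}

We now define $\mathcal P$, $\mathcal P'$ and the associated bounds for the mean vector $\bm1$ and an arbitrary covariance matrix $\bm\Sigma\succ\bm0$. The following result complements the hardness result of \cite{BP} for polyhedral events. It does not rest on any difficulty in deciding whether $\mathcal P$ is empty.

\begin{thm}[Intractability without Symmetry]\label{thm:hard}
There is a constant $C$ such that, given rational $\gamma>0$ and $\bm\Sigma\succ\bm0$, it is NP-hard to compute any one of $\LL(\gamma)$, $\LL'(\gamma)$ and $\RR(\gamma)$ within an additive error of $T^{-C}$. This holds even if $\mathcal P$ is known to contain a distribution whose support is all of $\mathbb R^T_+$.
\end{thm}

\begin{proof}
Let $\mathcal C_k$ be the convex hull of the matrices $\bm s\bm s^\intercal$ with $\bm s\in\{-1,1\}^k$, and measure distances between matrices in the entrywise maximum norm. Given a graph, Lemma~\ref{lem:cut} below provides a $k\times k$ matrix $\bm S$ with unit diagonal. This matrix lies in $\mathcal C_k$ if the graph is 3-colorable and has distance at least $k^{-4}$ from $\mathcal C_k$ otherwise. As 3-colorability is NP-complete \cite{GJ}, it suffices to distinguish these two cases. We may assume that $\bm S\succeq\bm0$, since this is necessary for $\bm S\in\mathcal C_k$ and can be checked in polynomial time.

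We set $\epsilon=k^{-C'}$ for a large integer constant $C'$, and $\alpha=\epsilon^{16}$. The notation $O(\cdot)$ hides factors that are bounded by a fixed polynomial in $k$, independent of $C'$. Thus a distance of $O(\epsilon)$ between $\bm S$ and $\mathcal C_k$ implies $\bm S\in\mathcal C_k$.

Both reductions use a covariance matrix of the form
\[
\bm\Sigma=(1-\alpha)\bm A\bm S_0\bm A^\intercal+\alpha\mathbb I\succ\bm0,\qquad\bm A\in\mathbb R^{T\times k}.
\]
Suppose that $\bm{\tilde y}$ has mean $\bm0$ and covariance matrix $\bm S_0$, and that $\bm1+\bm A\bm{\tilde y}\ge\bm0$. Mix the distribution of $\bm1+\bm A\bm{\tilde y}$, with weight $1-\alpha$, with that of $T$ independent standard exponential variables. The result is a member of $\mathcal P$ with full support. In both reductions one can take $\bm{\tilde y}=\sqrt k\,\bm S_0^{1/2}\bm{\tilde u}$ with $\bm{\tilde u}$ uniform on the unit sphere, because $\tilde y_i^2\le k(\bm S_0)_{ii}$. This will prove the last assertion of the theorem.

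\smallskip\noindent\textbf{Step 1:} We construct the instance for the left tail. By \cite{ABI}, one can compute in time polynomial in $k$ vectors $\bm a_1,\ldots,\bm a_N\in\{-1,1\}^k$ such that any four coordinates of a uniformly chosen $\bm a_j$ are independent uniform signs. Then $N\ge k$ and
\[
\frac1N\sum_j(\bm a_j^\intercal\bm y)^2=\|\bm y\|^2,\qquad\frac1N\sum_j(\bm a_j^\intercal\bm y)^4=3\|\bm y\|^4-2\sum_iy_i^4\qquad\forall\bm y\in\mathbb R^k .
\]
Let $T=2N$, let $\bm A$ have the rows $\pm\epsilon\bm a_j^\intercal$, and let $\bm S_0=\bm S$. For $\|\bm y\|^2\le2k$, expanding $-\log(1-\epsilon^2(\bm a_j^\intercal\bm y)^2)$ gives
\begin{equation}\label{eq:Phi}
\Phi(\bm y):=-\frac{\log\pi(\bm1+\bm A\bm y)}{N\epsilon^2}=\|\bm y\|^2+\frac{\epsilon^2}2\Big(3\|\bm y\|^4-2\sum_iy_i^4\Big)+O(\epsilon^4),
\end{equation}
and the remainder is non-negative. Put $\theta=k+\epsilon^2(3k^2-2k)/2$ and $\gamma=(1-\epsilon^2\theta+\epsilon^4\theta^2/2)^N$. Then
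\[
\theta-O(\epsilon^4)\le-\frac{\log\gamma}{N\epsilon^2}\le\theta .
\]
Every sign vector $\bm y$ satisfies $\Phi(\bm y)\ge\theta$, and hence $\pi(\bm1+\bm A\bm y)\le\gamma$. If $\bm S\in\mathcal C_k$, then $\bm S$ is the covariance matrix of a random sign vector with mean $\bm0$. The mixture above then shows that $\LL'(\gamma)\ge\LL(\gamma)\ge1-\alpha$.

\smallskip\noindent\textbf{Step 2:} We show that $\bm S\notin\mathcal C_k$ implies $\LL(\gamma)\le\LL'(\gamma)\le1-\epsilon^4$. Suppose that some $\PP\in\mathcal P'$ satisfies $\PP(\pi\le\gamma)\ge1-\epsilon^4$. Write $\bm\xi=\bm1+\bm A\bm y+\bm\nu$ with $\bm A^\intercal\bm\nu=\bm0$, and let $\bm s$ be a sign vector nearest to $\bm y$. We regard $\bm y$, $\bm\nu$ and $\bm s$ as functions of $\bm\xi$. Since $\bm A^\intercal\bm A=\epsilon^2T\,\mathbb I$, we have
\[
\E\,\bm y\bm y^\intercal\preceq\bm S+\epsilon^4\mathbb I\qquad\text{and}\qquad\E\|\bm\nu\|^2\le\alpha T .
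\]
By Markov's inequality, the event $\mathcal E=\{\pi\le\gamma,\ \|\bm\nu\|\le\epsilon^6\}$ has probability $1-O(\epsilon^4)$. We claim that there is a number $\eta=O(\epsilon^4)$, $\eta\ge0$, with
\begin{equation}\label{eq:round}
\frac{\epsilon^2}2\|\bm y-\bm s\|^2\le\|\bm y\|^2-k+\eta\qquad\text{on }\mathcal E .
\end{equation}
If $\|\bm y\|^2>2k$, this follows from $\|\bm y-\bm s\|^2\le\|\bm y\|^2+k\le3(\|\bm y\|^2-k)$. Otherwise, all components of $\bm1+\bm A\bm y$ exceed $1/2$. Adding $\bm\nu$ thus changes $\log\pi$ by $O(\epsilon^6)$, which implies $\Phi(\bm y)\ge\theta-O(\epsilon^4)$. By \eqref{eq:Phi}, this can be rearranged to
\[
\epsilon^2\sum_i(y_i^2-1)^2\le(\|\bm y\|^2-k)\Big[1+\frac{\epsilon^2}2\big(3\|\bm y\|^2+3k-4\big)\Big]+O(\epsilon^4).
\]
The term in square brackets lies in $[1,2]$, and $\|\bm y-\bm s\|^2\le\sum_i(y_i^2-1)^2$. Dividing by this term proves \eqref{eq:round}.

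Outside $\mathcal E$, the left hand side of \eqref{eq:round} is at most $(\|\bm y\|^2-k)+2k$. Since $\E\|\bm y\|^2\le k+k\epsilon^4$, taking expectations gives $\E\|\bm y-\bm s\|^2=O(\epsilon^2)$. By the Cauchy--Schwarz inequality, $\E\,\bm y\bm y^\intercal$ is within $O(\epsilon)$ of $\E\,\bm s\bm s^\intercal\in\mathcal C_k$. The positive semidefinite matrix $\bm S+\epsilon^4\mathbb I-\E\,\bm y\bm y^\intercal$ therefore has diagonal entries $O(\epsilon)$, so all of its entries are $O(\epsilon)$. Hence $\bm S$ is within $O(\epsilon)$ of $\mathcal C_k$, which implies $\bm S\in\mathcal C_k$.

\smallskip\noindent\textbf{Step 3:} For the right tail, let $T=2k$, $\bm A=(\mathbb I,-\mathbb I)^\intercal$, $\bm S_0=\bm S/k$ and $\gamma=1$. If $\bm S\in\mathcal C_k$, let $\bm{\tilde y}$ equal the random sign vector of Step~1 with probability $1/k$, and $\bm0$ otherwise. This shows that $\RR(1)\ge1-1/k-\alpha$.

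Conversely, suppose that some $\PP\in\mathcal P$ satisfies $\PP(\pi\ge1)\ge1-1/k-\epsilon$. Write $\bm\xi=(\bm1+\bm\nu+\bm y,\ \bm1+\bm\nu-\bm y)$ with $\bm y,\bm\nu\in\mathbb R^k$. Then
\[
|y_i|\le1+\nu_i,\qquad\E\,\bm y\bm y^\intercal=\bm S/k+O(\alpha),\qquad\E\|\bm\nu\|^2=O(\alpha).
\]
The complement $\mathcal E^c$ of the event $\mathcal E=\{\pi\ge1,\ \|\bm\nu\|\le\epsilon^2\}$ has probability $p\le1/k+O(\epsilon)$. On $\mathcal E$, the $k$ numbers $(1+\nu_i)^2-y_i^2$ lie in $[0,(1+\epsilon^2)^2]$ and have a product of at least $1$. This forces $\|\bm y\|^2=O(\epsilon^2)$.

Let $\hat{\bm y}$ be $\bm0$ on $\mathcal E$ and the projection of $\bm y$ onto $[-1,1]^k$ on $\mathcal E^c$. Then $\E\|\bm y-\hat{\bm y}\|^2=O(\epsilon^2)$, so $\E\,\hat{\bm y}\hat{\bm y}^\intercal=\bm S/k+O(\epsilon)$. The diagonal entries give
\[
0\le\E[(1-\hat y_i^2)1_{\mathcal E^c}]=p-1/k+O(\epsilon).
\]
Hence $p=1/k+O(\epsilon)$, and a sign vector $\bm s$ nearest to $\hat{\bm y}$ satisfies $\E[|s_i-\hat y_i|1_{\mathcal E^c}]=O(\epsilon)$. It follows that $p\,\E[\bm s\bm s^\intercal\mid\mathcal E^c]=\bm S/k+O(\epsilon)$. So $\bm S$ is within $O(\epsilon)$ of $\mathcal C_k$, and thus $\bm S\in\mathcal C_k$.

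Both instances can be written down in polynomial time. In both, the values of the bounds for $\bm S\in\mathcal C_k$ and for $\bm S\notin\mathcal C_k$ lie on opposite sides of a known interval of length at least $\epsilon^4/2$. As $T\ge k\ge5$, the theorem holds with $C=4C'+1$.
\end{proof}

It remains to construct $\bm S$. Pitowsky \cite{Pitowsky} proved that membership in the correlation polytope, an affine copy of $\mathcal C_k$, is NP-complete. We need a version of his result with an explicit gap.

\begin{lemma}\label{lem:cut}
Given a graph with vertex set $W\ne\emptyset$, let $k=3|W|+2$. One can compute in polynomial time a rational symmetric $k\times k$ matrix $\bm S$ with unit diagonal that lies in $\mathcal C_k$ if the graph is 3-colorable, and that has distance at least $k^{-4}$ from $\mathcal C_k$ otherwise.
\end{lemma}

\begin{proof}
Let $J=W\times\{1,2,3\}$, $\ell=|J|$ and $\beta=1/(\ell^2+3)$. Two distinct elements of $J$ \emph{conflict} if they share the vertex, or if they share the color and their vertices are adjacent. Define a symmetric matrix $\bm M$ indexed by $\{0\}\cup J$ as follows, where $i,j\in J$ are distinct:
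\[
M_{00}=3\beta,\qquad M_{0j}=\beta,\qquad M_{jj}=\ell\beta,\qquad M_{ij}=\begin{cases}0&\text{if $i$ and $j$ conflict},\\ \beta&\text{otherwise.}\end{cases}
\]
For $\bm u\in\{0,1\}^{\{0\}\cup J}$ and $\bm s=(s_*,2\bm u-\bm1)$ with $s_*=1$, we have $u_iu_j=(1+s_*s_i+s_*s_j+s_is_j)/4$. These equations define an affine bijection from the symmetric $k\times k$ matrices with unit diagonal onto the symmetric matrices of order $k-1$. It does not increase distances, and it maps $\mathcal C_k$ onto the convex hull $\mathcal D$ of the matrices $\bm u\bm u^\intercal$. Let $\bm S$ be the preimage of $\bm M$.

Suppose that the graph has a proper 3-coloring. For each of the six permutations of the colors, assign mass $\beta/2$ to the incidence vector of the permuted coloring, extended by $u_0=1$. This matches $M_{00}$ and all $M_{0j}$, and it contributes at most $M_{ij}$ to each pair in $J$. Next, match each $M_{ij}$ by assigning mass at most $\beta$ to $\mathbf e_i+\mathbf e_j$. Each diagonal entry indexed by $J$ is now at most $\ell\beta$ and can be matched by assigning mass to $\mathbf e_j$. The total mass used is at most $3\beta+\sum_{j\in J}M_{jj}=1$, and we assign the rest to $\bm0$. Thus $\bm M\in\mathcal D$.

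If the graph is not 3-colorable, then every conflict-free subset of $J$ has at most $|W|-1$ elements. Any subset becomes conflict-free when one member of each conflicting pair is deleted. Hence every binary vector $\bm u$ satisfies
\[
\sum_{j\in J}u_0u_j-(|W|-1)u_0^2-\sum_{\{i,j\}\text{ in conflict}}u_iu_j\le0 .
\]
The matrix $\bm M$ violates this linear inequality by $3\beta$, and the absolute values of its coefficients sum to at most $\ell^2$. The distance between $\bm M$ and $\mathcal D$ is therefore at least $3\beta/\ell^2\ge k^{-4}$.
\end{proof}

Theorem~\ref{thm:hard} does not exclude efficient approximation within a fixed additive error.

\section{Examples}\label{sec:examples}

\subsection{A Bound that is not Expressible by Radicals}

Let $T=4$, $\mu=4$, $\sigma=2$, $\rho=0$ and $\gamma=1$, so that $v=w=1$. In Corollary~\ref{cor:quantile}, the number $y=x_\epsilon+d_\epsilon=4+(1-\sqrt{1-\epsilon})/\sqrt\epsilon$ sweeps out $(4,5)$ as $\epsilon$ sweeps out $(0,1)$, and $x_\epsilon-3d_\epsilon=8-y-2/(y-4)$. The equation $(x_\epsilon-3d_\epsilon)y^3=1$ becomes
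\[
P(y):=y^5-12y^4+34y^3+y-4=0 .
\]
Since $P(4)>0>P(5)$, it has a root in $(4,5)$. At this root we have $\tau=y>4$. By \eqref{eq:costs} and \eqref{eq:derivatives}, $f_\LL(x_\epsilon)<\tau^2/16$, $f_\LL'(x_\epsilon)>\tau/6$ and $x_\epsilon-1>\tau/2$. So $\Delta(x_\epsilon)<0$, condition \eqref{eq:test} holds, and $\LL(1)=\epsilon\approx0.7636$.

Modulo $3$, $P$ equals $y^5+y^3+y+2$. This polynomial has no root in $\mathbb F_3$. Every other element of $\mathbb F_9$ satisfies $y^2=-1$ or $y^4=-1$, and there the polynomial takes the non-zero values $y+2$ and $(y+2)^3$, respectively. Hence $P$ is irreducible over the rationals. Its signs at $0,4,5,8$ and Descartes' rule show that it has exactly three real roots, so its Galois group is $S_5$. As $y$ is obtained from $\LL(1)$ through square roots, $\LL(1)$ is not expressible by radicals. In this sense, the scalar equation in Theorem~\ref{thm:left} cannot be eliminated.

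\subsection{An Extremal Distribution with $T+2$ Atoms}

Let $T=3$, $\gamma=1$ and $\tau=3/2$. Then $x=x(\tau)=31/27$, $f_\LL'(x)=43/54$, $\Delta(x)=17/2916$ and $\zeta(x)=45/17$. Consider
\[
s\,\delta_{\bm1}+r\,\UU\big[(\tfrac49,\tfrac32,\tfrac32)\big]+q\,\delta_{\frac{45}{17}\bm1}
\]
with arbitrary positive weights that sum to $1$, and let $\mu$, $\sigma$ and $\rho$ be its moments. By \eqref{eq:weights}, the positivity of the weights means that $x<\bar x<45/17<\mu+v/(\mu-x)_+$. Thus $x\in I$, $z(x)=45/17$ and $x^\star=x$. By Theorem~\ref{thm:left}, this distribution is the only maximizer of $\PP(\pi\le1)$ over $\mathcal P$. So the atom at $g\bm1$ in \eqref{eq:extremal} is needed in general.

\subsection{Comparison of Thresholds}

For $\mu=\sigma=1$ and $\rho=0.9$, Theorem~\ref{thm:absorb} shows that all left-sided bounds are trivial iff $T\ge12$. The sufficient condition of \cite{RKW} requires $T\ge22$.

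For $T=5$, $\mu=1$, $\sigma=0.5$ and $\rho=0$, one of the instances solved numerically in \cite[Section~7.1]{RKW}, Theorem~\ref{thm:right} gives
\[
\RR(\gamma)=\begin{cases}
1&\text{if }\gamma\le1,\\
\gamma^{-2/5}&\text{if }1<\gamma<(21/19)^5,\\
\big(1+20(\gamma^{1/5}-1)^2\big)^{-1}&\text{if }\gamma\ge(21/19)^5 .
\end{cases}
\]
The last regime starts at $\gamma\approx1.65$, whereas \cite[Proposition~5.1]{RKW} establishes it from $\gamma\approx2.07$ onwards.

\end{document}
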